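\documentclass[leqno,11pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}

\begin{document}
\title[Asymptotics of Zolotarev polynomials]{On the asymptotics of $L_\infty$-extremal polynomials with prescribed leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peherstorfer showed that the trigonometric polynomial of degree $n$ with prescribed leading coefficients and least maximum norm is, up to a geometrically small error, a constant times the real part of $z^n/B(z)$, where $B$ is a finite Blaschke product. We give a short proof by counting zeros. It needs only the intermediate value theorem, Cauchy's estimates and the maximum principle. It also improves the error term from $O(\tilde r^{\,n})$ to $O(\tilde r^{\,2n})$, where $\tilde r$ is any number exceeding the moduli of the zeros of $B$. This geometric rate is best possible.
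\end{abstract}

\maketitle

\section{Introduction}

The monic polynomial of degree $n$ with least maximum norm on $[-1,1]$ was found by Chebyshev. Each further prescribed coefficient makes the problem harder. For two coefficients Zolotarev needed elliptic functions, for three Achieser needed automorphic functions, and the general case, studied by Meiman, leads to a system of hyperelliptic integrals. References can be found in \cite{Ach,Peh}.

For large degree one can hope for elementary formulas. Bernstein and Achieser obtained asymptotics of the minimum deviation by comparison with an equioscillating rational function which is almost a polynomial; see the account of Talbot \cite{Tal}. Such comparison functions also underlie the work of Darlington \cite{Dar} and the Carath\'eodory--Fej\'er method of Gutknecht and Trefethen \cite{GT}, who estimate the distance between near-best and best approximations. Peherstorfer described the minimal polynomial itself, first in Zolotarev's case \cite{Peh06} and then, in the posthumous paper \cite{Peh}, for any number of coefficients. The latter result is our subject.

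To state the problem, let $\T_n$ be the space of real trigonometric polynomials of degree at most $n$, with $\T_{-1}=\{0\}$, and let $\|\cdot\|$ be the maximum norm on $[0,2\pi]$. In functions of $\varphi$ we write $z=e^{i\varphi}$. For $0\le k\le n$ we say that $t\in\T_n$ has the \emph{leading coefficients} $\bar\tau_0,\dots,\bar\tau_k\in\mathbb C$ if
\[
 t(\varphi)-\Re\sum_{j=0}^k\bar\tau_jz^{n-j}\in\T_{n-k-1}.
\]
The polynomial of least norm with this property is the \emph{trigonometric Zolotarev polynomial} $\Z_n(\varphi;\bar\tau_0,\dots,\bar\tau_k)$. If the $\tau_j$ are real, passing to the even part preserves the leading coefficients and does not increase the norm. So the substitution $x=\cos\varphi$ shows that the algebraic problem, written in the Chebyshev basis, is a special case.

It is easy to write down a polynomial $V$ with the given leading coefficients whose norm is nearly minimal. The difficulty is to prove that $\Z_n$ is uniformly close to $V$. In \cite{Peh}, which contains the only proof of the general result that we know, this is done by estimating a strong unicity constant. The estimate rests on two Fej\'er--Riesz factorizations, on asymptotics of the factors obtained from Rouch\'e's theorem, on a formula of Cline \cite{Cli}, and on the construction of a family of interpolating polynomials, which are then bounded by Bernstein's inequality.

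We replace all of this by one observation. Shrink $\Z_n$ slightly and subtract it from $V$. The difference has very small leading coefficients. It also inherits the oscillation of $V$, so that all but a bounded number of its zeros lie near equally spaced points. These two facts force it to be small everywhere.

The comparison function $R_n$ below and the use of its alternation points are taken from \cite{Peh}. Truncating its expansion at negative rather than zero frequency is the device of the Carath\'eodory--Fej\'er method \cite{GT}. Counting the sign changes of a difference goes back to Chebyshev and de la Vall\'ee Poussin, and estimate \eqref{W} is an elementary instance of the familiar link between the size of a polynomial and the equidistribution of its zeros, cf.\ \cite{ET}. What we add is the shrinking step and its combination with Lemma \ref{key}.

\section{Main Theorem}

\begin{thm}\label{main}
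Let $p(z)=\prod_{\nu=1}^l(z-z_\nu)$, where $l\ge0$ and $|z_\nu|\le r<1$, and let $p^*(z)=\prod_{\nu=1}^l(1-\bar z_\nu z)$. For $\kappa\in[-\pi,\pi]$ put
\[
 B(z)=e^{i\kappa}\frac{p(z)}{p^*(z)}=\sum_{j=0}^\infty\tau_jz^j,
 \qquad
 R_n(\varphi)=\Re\Big\{\frac{z^n}{B(z)}\Big\}.
\]
If $r<\tilde r<1$, then for all $n>l$ and $l\le k\le n$
\begin{equation}\label{est}
 \|\Z_n(\,\cdot\,;\bar\tau_0,\dots,\bar\tau_k)-R_n\|\le C\,\tilde r^{\,2n-k}
\end{equation}
and
\begin{equation}\label{norm}
 \big|\,\|\Z_n(\,\cdot\,;\bar\tau_0,\dots,\bar\tau_k)\|-1\big|\le C\,\tilde r^{\,2n-k},
\end{equation}
where $C$ depends only on $l$, $r$ and $\tilde r$.
\end{thm}

Since $2n-k\ge n$, the case $\kappa=0$ contains the main theorem of \cite{Peh}, Theorem 2.1 there, whose error term is $O(\tilde r^{\,n})$. For fixed $k$ the error in \eqref{est} is $O(\tilde r^{\,2n})$.

As in \cite{Peh}, arbitrary data are reduced to this situation by the following classical result. It is not used in the proof of Theorem \ref{main}.

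\begin{thm}[Carath\'eodory--Fej\'er \cite{CF}, Schur \cite{Sch}]\label{CF}
Let $\tau_0,\dots,\tau_m\in\mathbb C$ be not all zero, and let $\gamma$ be the largest singular value of the Hankel matrix $(\tau_{m-i-j})_{i,j=0}^m$, where $\tau_j=0$ for $j<0$. Then there is a Blaschke product $B$ of degree $l\le m$ such that
\[
 \gamma B(z)=\tau_0+\tau_1z+\dots+\tau_mz^m+O(z^{m+1}).
\]
\end{thm}

Applying Theorem \ref{main} to this $B$ and multiplying by $\gamma$ gives the general asymptotic formula.

\begin{cor}
In the notation of Theorem \ref{CF}, let the zeros of $B$ lie in $|z|<\tilde r<1$, and let $l\le k\le m$. Then, uniformly on $[0,2\pi]$,
\[
 \Z_n(\varphi;\bar\tau_0,\dots,\bar\tau_k)=\gamma\Re\Big\{\frac{z^n}{B(z)}\Big\}+O(\tilde r^{\,2n}),
\]
and the minimum deviation is $\gamma+O(\tilde r^{\,2n})$.
\end{cor}

\section{Proofs of two lemmas}

Throughout, $N=n-l\ge1$. The first lemma locates alternation points of $R_n$.

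\begin{lemma}\label{nodes}
There are points $\varphi_0<\varphi_1<\dots<\varphi_{2N}=\varphi_0+2\pi$ with
\[
 R_n(\varphi_j)=(-1)^j,\qquad
 \Big|\varphi_j-\frac{j\pi}{N}\Big|\le\frac{(l+1)\pi}{N}.
\]
In particular $\|R_n\|=1$.
\end{lemma}

\begin{proof}
On the unit circle $p=z^l\,\overline{p^*}$. Hence $R_n=\cos\theta$, where
\[
 \theta(\varphi)=N\varphi-\kappa+2\sum_{\nu=1}^l\arg(1-\bar z_\nu e^{i\varphi})
\]
and each argument is taken in $(-\pi/2,\pi/2)$. Thus $\theta(\varphi)-N\varphi$ is continuous, $2\pi$-periodic and at most $(l+1)\pi$ in modulus. Choose $\varphi_0$ with $\theta(\varphi_0)=0$. Then $\theta(\varphi_0+2\pi)=2N\pi$, and the intermediate value theorem gives, one after another, points $\varphi_j$ with $\theta(\varphi_j)=j\pi$.
\end{proof}

The second lemma says that a polynomial with $2N$ almost equally spaced zeros is controlled by its $l+1$ leading coefficients.

\begin{lemma}\label{key}
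Let $L>0$ and $0<s<1$. Suppose that $G\in\T_n$ has leading coefficients $\bar g_0,\dots,\bar g_l$ of modulus at most $\varepsilon$, and that $G$ vanishes at points $y_1,\dots,y_{2N}$, distinct modulo $2\pi$, with $|y_j-j\pi/N|\le L/N$. Then
\[
 \|G\|\le C_0\,s^{-2n}\varepsilon,
\]
where $C_0$ depends only on $l$, $L$ and $s$.
\end{lemma}

\begin{proof}
Put $W(z)=\prod_{j=1}^{2N}(1-ze^{-iy_j})$. If each $y_j$ is moved to $j\pi/N$, this product becomes $1-z^{2N}$. For $|z|\le s$ the derivative of $y\mapsto\log|1-ze^{-iy}|$ is at most $s/(1-s)$ in modulus, so the $2N$ moves together change $\log|W(z)|$ by at most $2Ls/(1-s)$. Since $1-s\le|1-z^{2N}|\le2$, there is $M=M(L,s)$ such that
\begin{equation}\label{W}
 M^{-1}\le|W(z)|\le M\qquad\text{for }|z|\le s.
\end{equation}

We have $e^{in\varphi}G(\varphi)=P(e^{i\varphi})$, where
\[
 P(z)=\tfrac12(g_0+g_1z+\dots+g_lz^l)+O(z^{l+1})
\]
is a polynomial of degree at most $2n$ which is divisible by $W$. Write $P=Wq$ with $q(z)=\sum_{j=0}^{2l}q_jz^j$. By \eqref{W} and Cauchy's estimates, the $j$th Taylor coefficient of $1/W$ is at most $Ms^{-j}$ in modulus. Expanding $q=P\cdot(1/W)$ at the origin, we get
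\begin{equation}\label{q}
 |q_j|\le(l+1)Ms^{-l}\varepsilon\qquad\text{for }0\le j\le l.
\end{equation}
Now $G$ is real, and $e^{-iN\varphi}W(e^{i\varphi})$ is a constant multiple of the real function $\prod_j\sin\frac{\varphi-y_j}{2}$. So their quotient $e^{-il\varphi}q(e^{i\varphi})$ is a constant multiple of a real function. Hence $|q_{2l-j}|=|q_j|$, and \eqref{q} holds for all $2l+1$ coefficients of $q$.

Finally, \eqref{W} and the maximum principle for $W(z)/z^{2N}$ in $|z|\ge s$ give $|W|\le Ms^{-2N}$ on the unit circle. Therefore
\[
 \|G\|=\max_{|z|=1}|W(z)q(z)|\le(2l+1)(l+1)M^2s^{-2N-l}\varepsilon,
\]
and $2N+l\le2n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\Z=\Z_n(\,\cdot\,;\bar\tau_0,\dots,\bar\tau_k)$. Since $\|R_n\|=1$, it suffices to prove \eqref{est}. Fix $\rho=(r+\tilde r)/2$. We have $|B|=1$ on $|z|=1$ and $|B|\le(2/(\rho-r))^l$ on $|z|=1/\rho$. So Cauchy's estimates give $|\tau_j|\le1$ and
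\[
 \sum_{j\ge2n-k}|\tau_j|\le\delta:=C_1\rho^{\,2n-k},
 \qquad C_1=\frac{1}{1-\rho}\Big(\frac{2}{\rho-r}\Big)^l.
\]
As $1/B=\bar B$ on the unit circle,
\begin{equation}\label{series}
 R_n(\varphi)=\Re\sum_{j=0}^\infty\bar\tau_jz^{n-j}.
\end{equation}
If $k=n$, then $\Z$ is the part of this series with $j\le n$, so $\|\Z-R_n\|\le\delta$ and we are done. Let $k<n$ and put
\[
 V(\varphi)=\Re\sum_{j=0}^{2n-k-1}\bar\tau_jz^{n-j}.
\]
The terms with $j>k$ satisfy $|n-j|<n-k$, so $V$ has the same prescribed leading coefficients as $\Z$. Consequently
\[
 \|V-R_n\|\le\delta,\qquad\|\Z\|\le\|V\|\le1+\delta.
\]
If $\delta>1/2$, this already gives $\|\Z-R_n\|\le2+\delta\le5\delta$. So let $\delta\le1/2$, and consider
\[
 G=V-(1-2\delta)\Z.
\]
Because $k\ge l$, the polynomial $G$ has the leading coefficients $2\delta\bar\tau_0,\dots,2\delta\bar\tau_l$. At the points of Lemma \ref{nodes},
\[
 (-1)^jG(\varphi_j)\ge(1-\delta)-(1-2\delta)(1+\delta)=2\delta^2>0.
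\]
Hence $G$ has a zero $y_j$ in each interval $(\varphi_{j-1},\varphi_j)$, $j=1,\dots,2N$, and $|y_j-j\pi/N|\le(l+2)\pi/N$. Lemma \ref{key}, with $\varepsilon=2\delta$ and $s^2=\rho/\tilde r$, yields $\|G\|\le2C_0(\tilde r/\rho)^n\delta$. Since
\[
 \Z-R_n=(V-R_n)+2\delta\Z-G
\]
and $n\le2n-k$, we conclude that
\[
 \|\Z-R_n\|\le4\delta+2C_0(\tilde r/\rho)^n\delta\le(4+2C_0)\,C_1\,\tilde r^{\,2n-k}.
\]
This proves the theorem.\qed

\section{The rate of convergence and varying coefficients}

The doubled exponent in \eqref{est} is the true one.

\begin{prop}
In Theorem \ref{main} let $l\ge1$ and $r=\max_\nu|z_\nu|$, and let $k\ge l$ be fixed. Then
\[
 \limsup_{n\to\infty}\|\Z_n(\,\cdot\,;\bar\tau_0,\dots,\bar\tau_k)-R_n\|^{1/n}=r^2.
\]
\end{prop}

\begin{proof}
The upper bound follows from \eqref{est}. For $j>2n$, the Fourier coefficient of $R_n-\Z_n$ at frequency $j-n$ is $\tau_j/2$, by \eqref{series}. Hence $\|\Z_n-R_n\|\ge|\tau_j|/2$. Since $p$ and $p^*$ have no common zero, the Taylor series of $B$ has radius of convergence $1/r$, that is, $\limsup|\tau_j|^{1/j}=r$. Taking $n=\lfloor(j-1)/2\rfloor$ gives the lower bound.
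\end{proof}

\begin{remark}
Theorem 3.1 of \cite{Peh} allows $p$ to depend on $n$. Let $p_n\to p$ be monic of degree $l$, where the zeros of $p$ lie in $|z|\le r$, and let $r<\tilde r<1$. For large $n$ the zeros of $p_n$ lie in $|z|\le(r+\tilde r)/2$. Our constant $C$ is uniform over all such polynomials. So if $\tau_{j,n}$ are the Taylor coefficients of $p_n/p_n^*$ and $k\ge l$ is fixed, then
\[
 \Z_n(\varphi;\bar\tau_{0,n},\dots,\bar\tau_{k,n})
 =\Re\Big\{z^n\frac{p_n^*(z)}{p_n(z)}\Big\}+O(\tilde r^{\,2n}),
\]
and the norms tend to $1$ geometrically.

Replacing $p_n$ by $p$ on the right adds an error $O(\max_{|z|=1}|p_n-p|)$. This gives the second formula of that theorem, whose error term is geometric, provided that $p_n\to p$ geometrically. Some such hypothesis is needed. For $p_n(z)=z-1/n$ and $k=1$, the coefficient of $\cos n\varphi$ in $\Z_n$ is $-1/n$, whereas $\Re\{z^np^*/p\}=\cos(n-1)\varphi$.
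\end{remark}

\end{document}
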